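# The 1-ultrahomogeneous finite groups and 1-tuple regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner classified the $k$-ultrahomogeneous and the $k$-tuple regular finite groups for $k\ge2$, and showed that the two classes coincide. We classify the 1-ultrahomogeneous finite groups, which completes the first classification for every $k$. We also determine the structure of all 1-tuple regular finite groups, and classify those whose normal Sylow subgroups are abelian. At level one the two classes differ, even among perfect groups.

## 1. Introduction

All groups are finite. A group is *$k$-ultrahomogeneous* if every isomorphism between $k$-generated subgroups extends to an automorphism. For $k=1$ this says that elements of equal order are conjugate under $\operatorname{Aut}(G)$. Such groups are called **AT**.

The *type* of a pair $(x,g)$ is the set of words $w$ with $w(x,g)=1$. A group $G$ is 1-tuple regular, or **TR**, if the number of $g\in G$ for which $(x,g)$ has any given type depends only on the order $|x|$. This restates the definition in [Br]. Every AT group is TR.

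### Previous results

Cherlin and Felgner [CF] and Li [Li] classified the ultrahomogeneous groups. Brenner [Br] proved that for $k\ge2$ these are exactly the $k$-ultrahomogeneous groups, and exactly the $k$-tuple regular groups.

At level one, Zhang [Zh] determined the simple AT groups and gave necessary structural conditions in general. For AT groups, the coarse shape of the decomposition below goes back to him. As Brenner notes, it had not been determined which of his candidates are AT. The AT groups of prime power order were determined by Shult [Sh] for odd primes, and by Li and Zhu [LZ] for the prime 2; see also Bors and Glasby [BG]. For TR groups I know only the preliminary lemmas of [Br].

### New results

A **base group** is a group $K$ of one of the following types, where $|c|=m$ is odd.

* **I.** $\langle c\rangle\rtimes\langle j\rangle$, where $|j|=2^b$, $b\geq0$ and $[j^2,c]=1$.
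* **II.** $Q_8\rtimes\langle c\rangle$, with any action.
* **III.** $E\times\langle c\rangle$, where $\gcd(m,|E|)=1$ and $E\in\mathcal E$.

Here
$$\mathcal T=\{\mathrm{PSL}_2(5),\mathrm{PSL}_2(7),\mathrm{PSL}_2(8),\mathrm{PSL}_2(9),\mathrm{PSL}_3(4)\},\qquad \mathcal E=\mathcal T\cup\{\mathrm{SL}_2(5),\mathrm{SL}_2(9)\}.$$

Let $V\ne0$ be an $\mathbb F_p$-space. A subgroup $H\le\mathrm{GL}(V)$ is *semiregular* if no nonidentity element fixes a nonzero vector. It is **admissible** if it is a semiregular $p'$-group satisfying the ordinary or the exceptional condition in a row of Table 1. We write $\mathrm{Dic}_{4n}$ for the dicyclic group of order $4n$.

**Table 1.**

| $H$ | ordinary case | exceptional case |
|---|---|---|
| $C_n$, $n\ge1$ | $p$ generates $(\mathbb Z/n)^\times$ | none |
| $\mathrm{Dic}_{4n}$, $n>1$ an odd prime power | $p\equiv3 \bmod 4$ and $p$ generates $(\mathbb Z/n)^\times$ | $n=3$, $V=\mathbb F_5^2$ |
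| $Q_8$ | $p\equiv3\bmod4$ | $V=\mathbb F_5^2$ |
| $\mathrm{SL}_2(3)$ | $p\equiv11\bmod12$ | $V=\mathbb F_5^2$ or $\mathbb F_7^2$ |
| $\mathrm{SL}_2(5)$ | $p\equiv23,47\bmod60$ | none |

The ordinary condition says exactly that the cyclotomic polynomial $\Phi_{|h|}$ is irreducible modulo $p$ for all $h\in H$.

A **standard group** is a group $F\rtimes K$, with $K$ a base group and $F$ nilpotent of coprime order, such that each nontrivial Sylow subgroup $P$ of $F$ satisfies two conditions:

* $H_P=K/C_K(P)$ is admissible on $V_P=P/\Phi(P)$;
* if $K$ has type II, then $|H_P|\not\equiv2\bmod4$.

We also need two families of 2-groups, both with multiplication $(a,b)(a',b')=(a+a',\,b+b'+aa'^\theta)$.

* In $A(n,\theta)$, we have $a,b\in\mathbb F_{2^n}$, and $\theta\ne1$ is a field automorphism of odd order.
* In $B(n)$, we have $a,b\in\mathbb F_{2^{2n}}$ with $b+b^\theta=aa^\theta$, and $\theta$ has order 2. Thus $B(1)=Q_8$.

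Their *scalar automorphisms* are the maps $(a,b)\mapsto(\lambda a,\lambda\lambda^\theta b)$ with $\lambda\neq0$. Let $P_{512}$ be the group of order $2^9$ called $P(\epsilon)$ in [LZ].

**Theorem A.** *Every AT group is standard. A standard group $F\rtimes K$ is AT if and only if both of the following hold.*

1. *Each Sylow subgroup $P$ of $F$ is homocyclic, or is $P_{512}$ with $K$ acting trivially, or is $A(n,\theta)$ or $B(n)$ with $K$ acting by scalar automorphisms.*
2. *The product $M$ of those $P$ with $H_P$ nonabelian is trivial or appears in Table 2.*

**Table 2.**

| $K/C_K(M)$ | $M$ | condition on the order of $K$ |
|---|---|---|
| $Q_8$ | $C_N^2$, $N\in\{3,5,7,9,11,15,23\}$ | none |
| $\mathrm{SL}_2(3)$ | $C_5^2$ or $C_{11}^2$ | none |
| $\mathrm{SL}_2(3)$ | $C_7^2$ or $C_{23}^2$ | not divisible by 9 |
| $\mathrm{Dic}_{12}$ | $C_5^2$ | not divisible by 16 |
| $\mathrm{Dic}_{12}$ | $C_{11}^2$ | divisible by neither 16 nor 9 |
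| $\mathrm{Dic}_{20}$ | $C_3^4$ | not divisible by 400 |
| $\mathrm{Dic}_{28}$ | $C_3^6$ | divisible by neither 16 nor 49 |

**Theorem B.**

(a) *Every TR group is a standard group $F\rtimes K$ in which the Sylow subgroups of $F$ are TR. If the Sylow $p$-subgroup $P$ of $F$ is nonabelian, then $H_P$ is cyclic of odd order, and either $p=2$ or $P$ needs at least $p+2$ generators.*

(b) *A standard group with $F$ abelian is TR if and only if the Sylow subgroups of $F$ are homocyclic and every $P$ in an exceptional case of Table 1 satisfies the following: $P$ is elementary abelian, $16\nmid|K|$ if $H_P=\mathrm{Dic}_{12}$, and $9\nmid|K|$ if $p=7$.*

**Corollary C.** *A nonsolvable group is TR if and only if it is $B\times(M\rtimes E)$, where $B,M,E$ have pairwise coprime orders, $B$ is TR of odd order, $E\in\mathcal E$, and one of the following holds:*

* *$M=1$;*
* *$E=\mathrm{SL}_2(5)$, and $M\rtimes E$ is a Frobenius group whose kernel $M$ is a direct product of homocyclic Sylow subgroups for primes $p\equiv23,47\bmod60$.*

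*Such a group is AT if and only if $M=1$ and $B$ is AT.*

For example, the Frobenius groups $C_3^4\rtimes Q_8$ and $C_{23}^4\rtimes\mathrm{SL}_2(5)$ are TR but not AT. So Brenner's equivalence between $k$-tuple regularity and $k$-ultrahomogeneity fails exactly at $k=1$.

Theorem A is a complete classification. Theorem B does not list the TR groups with $F$ nonabelian. Section 7 shows that such a list would include a classification of quadratic APN permutations, which is an open problem.

### Quoted results

Besides textbook group theory, we use the following facts.

* **(E1)** The nonabelian simple AT groups are the members of $\mathcal T$ [Zh, Theorem 3.1].
* **(E2)** In a nonabelian simple group $T$, each nonidentity element belongs to a generating pair [GK]. Also $\operatorname{Out}(T)$ is solvable.
* **(E3)** The groups in $\mathcal T$ have the following properties [At].
  * Each has one class of involutions, of size $15,21,63,45,315$ respectively.
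  * Each subgroup of odd prime order is normalized but not centralized by some element.
  * Each coset of prime order in $\operatorname{Aut}(T)/T$ contains an element whose order occurs in $T$. This order is 2 or 3, or 4 for $M_{10}$.
  * $\mathrm{PSL}_3(4)$ contains the Frobenius group $C_3^2\rtimes Q_8$.
* **(E4)** An AT $p$-group is homocyclic, $A(n,\theta)$, $B(n)$ or $P_{512}$. In the last three cases its automorphism group induces $\Gamma\mathrm L_1(2^n)$, $\Gamma\mathrm L_1(2^{2n})$ and $C_7\rtimes C_9$, respectively, on the Frattini quotient [Sh], [LZ, Theorem 1.1, Corollary 1.3, §4].

## 2. Closed subgroups

Call a subgroup **closed** if membership in it depends only on the order of an element. These are Brenner's unions of order classes, and parts of the next lemma are in [Br, §§3–4]. Write $R(G)$ for the solvable radical and $\operatorname{Fit}(G)$ for the Fitting subgroup.

**Lemma 2.1.** *Let $G$ be TR and let $N$ be closed.*

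(a) *The order of $xN$ depends only on $|x|$, and cosets of equal order have representatives of equal order. Both $N$ and $G/N$ are TR. Closed subgroups of $N$ are closed in $G$, and closed subgroups of $G/N$ correspond to closed subgroups of $G$ containing $N$.*

(b) *The subgroups $C_G(N)$, $O_p(G)$, $\operatorname{Fit}(G)$ and $R(G)$ are closed.*

(c) *Elements of equal order have equally many $t$-th roots of each order. In particular, every $p$-element is a power of a $p$-element of largest order.*

(d) *Suppose $G$ is a $p$-group of exponent $p^e>1$. The sets $\Omega_i=\{x:x^{p^i}=1\}$ form a central series with elementary abelian factors, and $\Omega_{e-1}=\Phi(G)$. If $G$ is abelian, it is homocyclic. If $|\Omega_1|=p$, it is cyclic or $Q_8$.*

*Proof.* (a) Let $\varepsilon=\prod p^{e_p}$ be the exponent of $N$. Then $x\in N$ exactly when $|x|$ divides $\varepsilon$, so $|xN|=|x|/\gcd(|x|,\varepsilon)$. A coset of order $n$ has a representative whose order involves only primes dividing $n$. That order must be $n\prod_{p\mid n}p^{e_p}$. The type of $(x,g)$ determines which words in $x,g$ lie in $N$, and hence determines the type of $(xN,gN)$. All the assertions follow.

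(b) Whether $x$ centralizes $N$ is determined by the types of the pairs $(x,g)$. So is membership in $O_p(G)$, by the Baer–Suzuki theorem. Taking products gives $\operatorname{Fit}(G)$, and iterating with (a) gives $R(G)$.

(c) This is immediate from the definition.

(d) The centre is closed and nontrivial, so it contains $\Omega_1$. Apply induction to $G/\Omega_1$ to obtain the series. By (c), $\Omega_{e-1}$ consists of $p$-th powers, so it equals $\Phi(G)$. Part (c) also gives the abelian assertion. Finally, $\Omega_2$ is not a subgroup in a generalized quaternion group of order at least 16. ∎

A **layer** is a nontrivial elementary abelian section $A/B$ with $A$ and $B$ closed. By Lemma 2.1, every solvable closed subgroup of a TR group has a series whose factors are layers.

**Lemma 2.2.** *If $G$ is TR and nonsolvable, then $G/R(G)\in\mathcal T$.*

*Proof.* We may assume $R(G)=1$. Suppose $x_1,x_2$ are involutions in different simple factors of the socle, and put $C=C_G(x_1)\cap C_G(x_2)$. Since $C_G(x_1x_2)$ permutes $\{x_1,x_2\}$, its order is at most $2|C|$. But $|C_G(x_1):C|>2$, since $x_2$ has more than two conjugates in its own factor. This contradicts TR. So the socle $T$ is simple.

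Let $1\ne x\in T$, and let $y\in G$ have the same order. Choose $g$ with $\langle x,g\rangle=T$, and choose $g'$ so that $(y,g')$ has the same type as $(x,g)$. Then $\langle y,g'\rangle\cong T$. This subgroup equals $T$, because $G/T$ is solvable. Hence $T$ is closed and AT. Now (E1) gives $T\in\mathcal T$, and (E3) gives $G=T$. ∎

## 3. The action on a layer

Let $G$ be TR, let $V$ be a layer of order $p^d$, and put $H=G/C_G(V)$. Passing to a quotient, we may take $V$ to be a closed subgroup. Then $H$ is TR. For $f\in\mathbb F_p[t]$, the definition of TR and Lemma 2.1(a) give two facts.

**(T1)** The number of $h\in H$ of a given order with $f(h)v=0$ is the same for all $v\ne0$.

**(T2)** The dimension of $\ker f(h)$ depends only on $f$ and $|h|$.

Let $\nu_n$ be the number of cyclic subgroups of order $n$ in $H$, and put $[Q]_t=(Q^t-1)/(Q-1)$.

**Lemma 3.1.** *Let $h\in H$ have order $n$.*

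(a) *Suppose $n$ is prime and $a=\dim C_V(h)>0$. Put $Q=p^{\gcd(a,d)}$ and $|V|=Q^t$. Then $t\ge2$ and $[Q]_t\mid\nu_n$.*

(b) *If $n\neq p$ is prime, the codimension of $C_V(h)$ is a positive multiple of $n-1$.*

(c) *Suppose $p\nmid n$, the group $\langle h\rangle$ is semiregular, and $\Phi_n$ has $t$ irreducible factors modulo $p$. Then $|V|=Q^t$ for a power $Q$ of $p$ with $[Q]_t\mid t\nu_n$.*

*Proof.* For (a), count pairs consisting of a subgroup of order $n$ and a nonzero vector that it fixes. By (T1) and (T2), $p^d-1$ divides $\nu_n(p^a-1)$.

If $p\nmid n$, apply (T2) to the generators of $\langle h\rangle$. This shows that the spaces $\ker f(h)$, for irreducible factors $f$ of $\Phi_n$, all have the same size $Q$. That proves (b).

In (c), for each cyclic subgroup of order $n$, exactly $t(Q-1)$ nonzero vectors generate an irreducible submodule. By (T1), $Q^t-1$ divides $t(Q-1)\nu_n$. ∎

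**Lemma 3.2.** *If $H$ has a closed subgroup in $\mathcal T$, then $p=2$.*

*Proof.* A Klein four-group is not semiregular, so Lemma 3.1(a) gives $[Q]_t\mid\nu_2\mid315$. If $Q$ is odd, then $t$ is odd and at least 3. The possible values of $[Q]_t$ up to 315 are then $13,31,57,91,121,133,183,307$. None divides 315. ∎

**Proposition 3.3.** *The prime $p$ does not divide $|H|$.*

*Proof.* Take a counterexample with $|G|$ least. Then $V$ is a subgroup, and it contains every element of order $p$. Also $O_s(G)=1$ for $s\ne p$, since otherwise we could factor it out.

Suppose $O_p(G)>V$. By minimality, all $p$-elements centralize the layer $\Omega_2/\Omega_1$ of $O_p(G)$. The $p$-th power map sends this layer equivariantly onto $V$. So all $p$-elements centralize $V$, a contradiction. Thus $\operatorname{Fit}(G)=V$, and $C_R(V)=V$ for $R=R(G)$.

If $C_G(V)\not\le R$, then $G=RC_G(V)$ by Lemma 2.2, and $R$ is a smaller counterexample. Therefore $H=G/V$ and $O_p(H)=1$.

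Suppose $A=O_s(H)\ne1$ for some prime $s$. As $A$ is closed and acts faithfully, (T1) gives $C_V(A)=0$. By the Frattini argument, the normalizer of a Sylow $s$-subgroup of the preimage of $A$ complements $V$. This complement contains an element of order $p$, a contradiction.

Hence $H\in\mathcal T$, and $p=2$ by Lemma 3.2. The elements of order 4 in $G$ are the $\nu_2|V|$ preimages of involutions. By Lemma 2.1(c), $2^d-1$ divides $\nu_2$.

For $\mathrm{PSL}_2(7)$ this gives $d\le3$, contradicting Lemma 3.1(b) with $n=7$. For $\mathrm{PSL}_3(4)$ it gives $d\le6$. But $C_3^2\rtimes Q_8$ needs dimension at least 8, because $Q_8$ permutes the eight nontrivial characters of $C_3^2$ transitively.

For $\mathrm{PSL}_2(5)$, $\mathrm{PSL}_2(9)$ and $\mathrm{PSL}_2(8)$ we get $d\le4,4,6$ respectively. By Lemma 3.1(b), an element of order $5,5,7$ respectively has no nonzero fixed vector. It is a product of two conjugate involutions, whose fixed spaces therefore meet trivially. So every involution $h$ satisfies $\dim C_V(h)\le d/2$, which forces $C_V(h)=(1+h)V$.

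If $x$ lifts $h$, then $x^2\in C_V(h)$. Hence $(xv)^2=1$ for some $v\in V$. This is an involution outside $V$, a final contradiction. ∎

**Lemma 3.4.** *Let $N$ be closed in a TR group $G$. Let $s$ be a prime not dividing $|N/R(N)|$, and let $S$ be a Sylow $s$-subgroup of $G$. If $S/(S\cap N)$ has exactly one subgroup of order $s$, then $S\cap N=1$ or $S$ is cyclic.*

*Proof.* Descending through a closed series of $N$, we may assume that $N$ is a layer of characteristic $s$. Choose $x_0\in S$ whose image modulo $N$ has order $s$. Since $N$ is closed, $|x_0|=s^2$.

Every $1\ne w\in N$ equals $x^s$ for some $x$ of order $s^2$. By Proposition 3.3, $C_G(N)$ contains all $s$-elements. Conjugating within $C_G(N)$, we may therefore assume $x\in S$. Then $x\in\langle x_0\rangle N$, so $w\in\langle x_0^s\rangle$.

Thus $|N|=s$, and $S$ is cyclic or generalized quaternion. In the latter case $S/N$ would have more than one involution. ∎

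**Proposition 3.5.** *A nonsolvable TR group has the form $O\rtimes E$, where $O$ is a solvable normal Hall subgroup of odd order and $E\in\mathcal E$.*

*Proof.* Put $R=R(G)$ and $T=G/R$. If $|R|$ and $|T|$ are coprime, apply the Schur–Zassenhaus theorem. Otherwise let $s$ be any common prime divisor. Let $W=A/B$ be the highest layer of characteristic $s$ in a series of $R$.

By Proposition 3.3, $C=C_G(W)$ contains a Sylow $s$-subgroup of $G$, so it maps onto $T$. Also $(C\cap R)/B=W\times Y$, with $Y$ a closed $s'$-subgroup. So $X=(C/B)/Y$ is a TR central extension of $T$ by the closed subgroup $W$.

Take $x\in X$ of order $s^2$. If $s$ is odd, (E3) gives a conjugate of $x$ in $x^iW$ with $i\not\equiv1\bmod s$. As $x^s$ is central, $x^s=x^{is}$, a contradiction. Thus $s=2$.

Since $T$ has one class of involutions, all elements of order 4 in $X$ have the same square. Hence $|W|=2$, and $X$ has generalized quaternion Sylow 2-subgroups. Those of $T$ are then dihedral, so $X=\mathrm{SL}_2(q)$ with $q\in\{5,7,9\}$.

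Every noncentral element of $X$ lies in a generating pair. So noncentral elements of equal order are conjugate under $\operatorname{Aut}(X)$. This excludes $q=7$, where elements of order 8 have traces $3$ and $-3$ and automorphisms preserve traces.

By Lemma 3.4, $|B|$ is odd. Thus $R$ has a normal 2-complement $O$ of index 2. Its order is coprime to $|T|$, and $G/O\cong\mathrm{SL}_2(q)$. Apply Schur–Zassenhaus again. ∎

**Proposition 3.6.** *The group $H$ is admissible on $V$.*

*Proof.* **Step 1: every closed abelian subgroup $A$ of $H$ is cyclic and semiregular, and $\Phi_{|A|}$ is irreducible modulo $p$.**

Decompose $V$ into irreducible $A$-modules. For nonzero $v_1,v_2$ in different summands, $C_A(v_1+v_2)=C_A(v_1)\cap C_A(v_2)$. By (T1) these stabilizers have equal order. So all summands have the same kernel, which must be trivial. Hence $A=\langle a\rangle$ is cyclic and semiregular.

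Let $f$ be the minimal polynomial of $a$ on one summand. By (T1), every nonzero vector is killed by $f(a')$ for some generator $a'$ of $A$, and so generates an irreducible module. Therefore all summands are isomorphic, and $f(a)=0$. By (T2), $f(a')=0$ for every generator $a'$. Thus $f=\Phi_{|A|}$.

With Lemma 2.1(d), this also shows that every $O_s(H)$ is cyclic or $Q_8$.

**Step 2: if $H$ has a closed semiregular subgroup $D\cong Q_8$ or $\mathrm{SL}_2(5)$, then $\operatorname{Fit}(H)$ is a 2-group.**

Otherwise $H$ has a closed subgroup of odd prime order $r$. It meets $D$ trivially and so centralizes it. The cyclic subgroups of order $4r$ are semiregular, and $\nu_{4r}=\nu_4$, which is 3 or 15.

By Step 1, $p$ has order $r-1$ modulo $4r$, so $\Phi_{4r}$ has two irreducible factors. Lemma 3.1(c) gives $Q+1\mid2\nu_4$ with $Q\ge p^{r-1}$. This is impossible, since $p\ge3$ in the first case and $p\ge7$ in the second.

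**Step 3: $H$ nonsolvable.**

Write $H=O\rtimes E$ as in Proposition 3.5. The perfect group $E$ centralizes the cyclic group $\operatorname{Fit}(O)$. Hence $[O,E]\le C_O(\operatorname{Fit}(O))=\operatorname{Fit}(O)$, and coprime action gives $[O,E]=[O,E,E]=1$. So $E$ is closed. By Lemma 3.2 and Proposition 3.3, $E$ is $\mathrm{SL}_2(5)$ or $\mathrm{SL}_2(9)$, and $p\ge7$.

In $\mathrm{SL}_2(9)$ the subgroup $C_3^2$ is not semiregular, and $\nu_3=40$. Lemma 3.1(a) forces $t=2$ and $Q\in\{7,19\}$, so $d=2$. This contradicts Lemma 3.1(b).

Thus $E=\mathrm{SL}_2(5)$, with $(\nu_3,\nu_4,\nu_5)=(10,15,6)$. Step 1 and Lemma 3.1(a) show that $E$ is semiregular. So $O=1$ by Step 2, and $d\ge4$ by Lemma 3.1(b). If $\Phi_n$ were reducible for some $n\in\{3,4,5\}$, Lemma 3.1(c) would give $49\le|V|^{1/2}<[Q]_t\le30$. Hence $p\equiv23,47\bmod60$.

**Step 4: $H$ solvable and $O_2(H)=Q_8$.**

Here $Q_8$ is semiregular, since its centre is. By Step 2, $\operatorname{Fit}(H)=Q_8$, so $H/Z(Q_8)\le S_4$. A transposition would lift to an element of order at most 4 outside the closed subgroup $Q_8$. So $H$ is $Q_8$ or $\mathrm{SL}_2(3)$.

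In the latter case $p\ge5$ and $\nu_3=4$, so Lemma 3.1(a) shows that $H$ is semiregular. Now apply Lemma 3.1(c). If $p\equiv1\bmod4$, then $Q+1\mid6$, so $|V|=25$. If $H=\mathrm{SL}_2(3)$ and $p\equiv1\bmod3$, then $Q+1\mid8$, so $|V|=49$.

**Step 5: $H$ solvable and $A=\operatorname{Fit}(H)$ cyclic.**

By Step 1 we may assume $H\ne A$. By TR, any $h$ and $h^{-1}$ induce the same power map on $A$. So $H/A$ is a subgroup of exponent 2 in $\operatorname{Aut}(A)$, which is cyclic by Step 1. Thus $|H:A|=2$, and a 2-element $j\notin A$ inverts $A$. In particular $j^4=1$.

If $|j|=2$, closedness makes $|A|=\nu_2$ odd. For a generator $a$ of $A$, the invertible map $a-a^{-1}$ anticommutes with $j$. Hence $\dim C_V(j)=d/2$. By Lemma 3.1(a), the even number $p^{d/2}+1$ divides $\nu_2$, a contradiction.

So $|j|=4$, and closedness gives $|A|=2n$ with $n>1$ odd. Since $\operatorname{Aut}(A)$ is cyclic, $n$ is a prime power. The group $H=\mathrm{Dic}_{4n}$ is semiregular, because its elements of prime order lie in $A$. If $p\equiv1\bmod4$, Lemma 3.1(c) gives
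$$5^{\varphi(n)/2}+1\le p^{d/2}+1\le2n\le3\varphi(n).$$
This forces $n=3$ and $|V|=25$. ∎

## 4. Proof of Theorem B(a)

Let $G$ be TR. Let $\pi$ consist of the primes dividing $|G/R(G)|$, or dividing $|G/C_G(V)|$ for some layer $V$. For $p\notin\pi$, the $p$-elements lie in $R(G)$ and centralize every layer, so they lie in $\operatorname{Fit}(G)$.

Hence $G=F\rtimes K$, where $F$ is a nilpotent Hall $\pi'$-subgroup and $K\cong G/F$ is TR. The Sylow subgroups of an admissible group are cyclic or $Q_8$. By Lemma 3.4, the same holds for the Sylow $s$-subgroups of $K$ whenever $s\nmid|G/R(G)|$.

By Proposition 3.6, $K$ induces a group of order at most 2 on each of its layers of prime order. There are three cases.

* **$K$ is nonsolvable.** Write $K=O\rtimes E$ as in Proposition 3.5. It has no subgroup of index 2, so it centralizes the layers of $O$. Thus $O$ is nilpotent, hence cyclic, and $E$ centralizes it. This is type III.
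* **$K$ is solvable with cyclic Sylow 2-subgroups.** Every square centralizes all layers, and so lies in the cyclic group $\operatorname{Fit}(K)$. This gives type I.
* **$K$ is solvable with Sylow 2-subgroup $Q_8$.** By Lemma 3.4, no closed subgroup has index $\equiv2\bmod4$. So the layers of odd order are central. By Proposition 3.3, the 2-elements centralize the other layers too. Hence $Q_8$ is normal with nilpotent, and so cyclic, quotient. This is type II.

Each Sylow subgroup $P$ of $F$ is closed, hence TR. Also $V_P$ is a layer centralized by $F$, and $C_K(V_P)=C_K(P)$ is closed in $K$. Proposition 3.6 and the index restriction in the last case show that $G$ is standard.

Suppose $|H_P|$ is even. Its involution acts as $-1$ on $V_P$. The power maps $\Omega_{i+1}/\Omega_i\to\Omega_i/\Omega_{i-1}$ are well defined, surjective and equivariant, and they commute with inversion. So the involution inverts each of these factors and is fixed-point-free on $P$. Therefore $P$ is abelian.

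Admissible groups of odd order are cyclic, so the next proposition finishes the proof.

**Proposition 4.1.** *For odd $p$, a TR $p$-group $P$ with at most $p+1$ generators is abelian.*

*Proof.* Suppose not. Factoring out a suitable $\Omega_i$, we may assume $1\ne P'\le\Omega_1$. The $p$-th power map is then a homomorphism with central image. If $P$ has exponent $p^e$, Lemma 2.1 shows that $x\mapsto x^{p^{e-1}}$ induces an isomorphism $\rho:V=P/\Phi(P)\to\Omega_1$.

Define the alternating bilinear map $D_xy=\rho^{-1}[x,y]$ on $V$. Put $d=\dim V\le p+1$. By TR, the numbers
$$k=\dim\ker D_x,\qquad a=\#\{y:D_xy=x\},\qquad b=\#\{y:D_xy=-y\}$$
do not depend on $x\ne0$. Here $1\le k<d$.

Counting pairs of nonzero vectors with $D_xy=x$ in two ways gives $a=b-1$. Since $a\in\{0,p^k\}$ and $b$ is a power of $p$, we get $a=0$. So
$$x\notin\operatorname{im}D_x\qquad(x\ne0).\tag{1}$$

We claim that $\ker D_x\cap\operatorname{im}D_x=0$ for all $x\ne0$. For $k=1$ this is (1). For $k\ge2$ we use an argument of Flanders [Fl].

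Put $r=d-k<p$, and let $z\ne0$. The $(r+1)$-minors of $sD_z+tD_y$ are binary forms of degree at most $p$ that vanish at all $p+1$ points of the projective line. So they vanish identically. Choose bases with $D_z=\operatorname{diag}(I_r,0)$. The coefficients of $s^rt$ then give $D_y(\ker D_z)\subseteq\operatorname{im}D_z$.

If $0\ne z=D_xy\in\ker D_x$, then $x\in\ker D_z$. Hence $z=-D_yx\in\operatorname{im}D_z$, contradicting (1). This proves the claim.

The coefficient of $t^k$ in $\det(t-D_x)$ is therefore nonzero for every $x\ne0$. It is a form of degree $d-k$ in $d$ variables, with $0<d-k<d$. This contradicts the Chevalley–Warning theorem. ∎

## 5. Proof of Theorem A

By Theorem B(a), every AT group is standard. Let $G=F\rtimes K$ be any standard group. Call a Sylow subgroup $P$ of $F$ **special** if $H_P$ is nonabelian.

Inspecting the admissible quotients of the base groups shows that each $C_K(P)$ is closed in $K$. For special $P$ this kernel is cyclic:

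* in type I, $H_P=\mathrm{Dic}_{4n}$ and the kernel is $\langle c^n\rangle\times\langle j^4\rangle$;
* in type II with trivial action, $H_P=Q_8$ and the kernel is $\langle c\rangle$;
* in type II with nontrivial action, $H_P=\mathrm{SL}_2(3)$ and the kernel is $\langle c^3\rangle$;
* in type III, $H_P=\mathrm{SL}_2(5)$ and the kernel is $\langle c\rangle$.

**Lemma 5.1.** *Base groups are AT.*

*Proof.* In type I, each element lies in the cyclic group $\langle c,j^2\rangle$, or is conjugate to $c'j^\gamma$ with $\gamma$ odd and $c'\in C_{\langle c\rangle}(j)$. For $b\geq1$ its order distinguishes the two cases. The automorphisms $c\mapsto c^\alpha$, $j\mapsto j^\gamma$ now suffice.

Type II with trivial action is clear. With nontrivial action, each automorphism of $\langle c\rangle$ extends to $K$, since 3-cycles are inverted in $\operatorname{Aut}(Q_8)=S_4$. Every element is conjugate to a commuting product $qc^i$ with $q\in Q_8$. If $|q|=4$, then $c^i$ is central, and the six elements of order 4 are conjugate. So $K$ is AT.

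For type III, use (E1). In $\mathrm{SL}_2(5)$ and $\mathrm{SL}_2(9)$, diagonal and field automorphisms fuse the classes of each order. ∎

**Lemma 5.2.** *Suppose $P$ is homocyclic, of exponent $p^e$.*

(a) *Every automorphism of $H_P$ is induced by conjugation in $\operatorname{Aut}(P)$. Hence every automorphism of $K$ extends to $P\rtimes K$.*

(b) *If $h\in H_P$ and $\Phi_{|h|}$ is irreducible modulo $p$, then $C_{\operatorname{Aut}(P)}(h)$ is transitive on the elements of each order in $P$.*

*Proof.* (a) The characteristic polynomial of each $h$ on $V_P$ is a power of $\Phi_{|h|}$. In the ordinary cases this follows from semiregularity and irreducibility. In the exceptional cases $\dim V_P=2$, and elements of order 3, 4 or 6 are noncentral, hence nonscalar.

So the Brauer character depends only on element orders, and $V_P$ is isomorphic to all its twists by automorphisms of $H_P$. The projective $(\mathbb Z/p^e)H_P$-module $P$ is determined by $V_P$, so the same holds for $P$.

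(b) The group $P$ is a free module over $(\mathbb Z/p^e)[t]/(\Phi_{|h|})$, a local ring with maximal ideal $(p)$. Each element of order $p^i$ is $p^{e-i}$ times a member of a basis. ∎

Every element of $G$ is conjugate to some $uk$ with $k\in K$ and $u\in C_F(k)$. Suppose all automorphisms of $K$ extend to $G$. By Lemma 5.1, two elements of equal order can then be moved by automorphisms to
$$uk\quad\text{and}\quad u'k,\qquad u,u'\in C_F(k),\quad|u|=|u'|.\tag{2}$$
Write $u_P$ for the component of $u$ in $P$. If $P$ is homocyclic and $u_P\ne1$, semiregularity gives $k\in C_K(P)$.

Now let $P$ be special and homocyclic, and put $H=H_P$. Then $H$ embeds in $\mathrm{SL}_2(L)$, where the field $L$ has order

* $p$ for $Q_8$ and $\mathrm{SL}_2(3)$,
* $p^{\varphi(n)/2}$ for $\mathrm{Dic}_{4n}$,
* $p^2$ for $\mathrm{SL}_2(5)$.

The module $U=L^2$ is admissible and irreducible over $\mathbb F_p$, with endomorphism field $L$. Comparing Brauer characters shows that $V_P$ is a direct sum of copies of $U$.

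If $V_P\cong U$, let $X_P$ be the set of orbits of $C_{\operatorname{Aut}(P)}(H)$ on the elements of largest order $p^e$. The ring $\operatorname{End}_H(P)$ is free over $\mathbb Z/p^e$ with reduction $L$, so it has $(|L|-1)|L|^{e-1}$ units. They act freely on these elements, each of which generates $P$ as a module. Hence
$$|X_P|=(|L|+1)|L|^{e-1}.\tag{3}$$
By Lemma 5.2(a), $\operatorname{Aut}(H)$ acts on $X_P$. For $e=1$, the set $X_P$ is the projective line over $L$.

**Lemma 5.3.** *Suppose all Sylow subgroups of $F$ are homocyclic. Then $G$ is AT if and only if both of the following hold:*

* *$V_P$ is irreducible for every special $P$;*
* *for every $k\in K$, the stabilizer $\operatorname{Aut}(K)_k$ is transitive on $\prod X_P$, the product taken over the special $P$ centralized by $k$.*

*Proof.* An automorphism taking $uk$ to $u'k$ fixes $k$ and takes $u$ to $u'$. After composing with conjugation by an element of $F$, we may assume that it normalizes $K$. This changes neither its action on $F$ nor its action on $G/F$, so it still fixes $k$.

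If $G$ is AT, the automorphisms normalizing $K$ are therefore transitive on the nonzero vectors of $\Omega_1(P)\cong V_P$. So every nonzero vector generates an irreducible module. This fails for $U\oplus U$, which is generated by any pair of $L$-independent vectors. Thus the first condition is necessary. Taking the special components of $u$ to have largest order shows that the second is necessary.

Conversely, assume both conditions and start from (2). The automorphisms of $G$ centralizing $K$ form the group $\prod_PC_{\operatorname{Aut}(P)}(H_P)$. Together with the second condition, they allow us to match all special components, since each is a power of an element of largest order. Lemma 5.2(b) then matches the other components. ∎

**Lemma 5.4.** *The conditions of Lemma 5.3 are equivalent to condition 2 of Theorem A.*

*Proof.* Assume $M\ne1$. Either set of conditions implies that the special $V_P$ are irreducible, so assume this too. Taking $k=1$ in Lemma 5.3 shows that $|X_P|$ must divide $|\operatorname{Aut}(H_P)|$. This excludes type III, where $|X_P|\geq p^2+1>120$.

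In the remaining cases we shall see that all special $P$ must have the same kernel $C$. Put $H=K/C$. As $C$ is cyclic, the criterion then says that the group $\Lambda\le\operatorname{Aut}(H)$ induced by automorphisms of $K$ centralizing $C$ is transitive on $X=\prod X_P$.

**Type II.** The kernels agree, and $\operatorname{Aut}(H)=S_4$. By (3), $\prod(p+1)p^{e-1}$ must divide 24. This gives $M=C_N^2$ with $N\in\{3,5,7,9,11,15,23\}$.

We check that $S_4$ is transitive in every case. Write $Q_8=\langle\iota,\kappa\rangle$. The endomorphisms
$$\omega=(-1+\iota+\kappa+\iota\kappa)/2,\qquad\tau=\iota+\kappa$$
induce a 3-cycle and a transposition in $S_4$. They satisfy $\omega^2+\omega+1=0$ and $\tau^2=-2$. For $N=p$ prime, the action embeds $S_4$ in $\mathrm{PGL}_2(p)$, and point stabilizers are cyclic if $p\ge5$.

* For $N=3$, we have $S_4=\mathrm{PGL}_2(3)$.
* For $N=5$, stabilizers have order at most 4. So $S_4$ is transitive with stabilizer $C_4$, and $A_4$ is transitive too.
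* For $N=7$, the element $\iota$ has no eigenline. So stabilizers have order at most 3, and $S_4$ is transitive.
* For $N=11$, neither $\iota$ nor $\omega$ has an eigenline. So $A_4$ is regular.
* For $N=23$, none of $\iota,\omega,\tau$ has an eigenline. So $S_4$ is regular.
* For $N=15$, the stabilizer $C_4$ of a line modulo 5 is transitive on the four lines modulo 3.
* For $N=9$, the element $\omega$ fixes a line modulo 3. It permutes the three lifts of this line cyclically, since $t^2+t+1$ has no root modulo 9.

If $H=Q_8$, or if $H=\mathrm{SL}_2(3)$ and $9\nmid m$, then $K\cong H\times C$ and $\Lambda=S_4$. If $H=\mathrm{SL}_2(3)$ and $9\mid m$, an automorphism fixing $c^3$ acts trivially on $H/Q_8$. Then $\Lambda=A_4$, which cannot be transitive on 8 or 24 points. Since $3\nmid N$ when $H=\mathrm{SL}_2(3)$, we obtain the first three rows of Table 2.

**Type I.** Here $|\operatorname{Aut}(H_P)|=2n\varphi(n)$. So
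$$3^{\varphi(n)/2}+1\le|X_P|\le2n\varphi(n)\le3\varphi(n)^2,$$
which leaves $n\le9$. Divisibility in (3) then gives $e=1$ and
$$(n,p)\in\{(3,5),(3,11),(5,3),(7,3)\}.$$
Only one special $P$ can occur. Indeed, coprimality prevents $n=3$ and $p=3$ from occurring together. The pairs $(3,5)$ and $(3,11)$ have the same kernel, and $6\cdot12>|\operatorname{Aut}(\mathrm{Dic}_{12})|$.

Use bars for images in $H$. Identify $P$ with the field $\mathbb F_p[\bar c]$, a quadratic extension of $L$. Then $X=P^\times/L^\times$ is cyclic. The $2n$ automorphisms of $H$ fixing $\bar c$ are induced by field multiplications, and they act as the translation subgroup of order $2n$. For $(3,5)$ and $(5,3)$ we have $|X|=2n$, so this subgroup is transitive.

For $(3,11)$ and $(7,3)$ we have $|X|=4n$. The element $\bar j$ acts as $\xi\mapsto\xi_0\xi^{-1}$ for some $\xi_0\in X$. It has no fixed point, because $|L|\equiv3\bmod4$. So $\xi_0$ is a nonsquare, and $\bar j$ interchanges the two translation orbits. Thus $\operatorname{Aut}(H)$ is transitive in these cases too.

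Up to conjugation by powers of $c$, the automorphisms of $K$ are the maps $c\mapsto c^\alpha$, $j\mapsto j^\gamma$. Such a map centralizes $C$ exactly when
$$\alpha\equiv1\bmod m/n,\qquad\gamma\equiv1\bmod2^{b-2}.$$
So $\alpha$ is an arbitrary unit modulo $n$ if $n^2\nmid m$, and is 1 modulo $n$ otherwise. Likewise $\gamma$ is an arbitrary unit modulo 4 if $b\le3$, and is 1 modulo 4 otherwise.

For $(3,11)$ and $(7,3)$, transitivity requires $4\mid|\Lambda|$. This holds exactly when $n^2\nmid m$ and $b\le3$, and then $\Lambda=\operatorname{Aut}(H)$.

For $(3,5)$ and $(5,3)$, the condition $b\le3$ supplies all translations. Suppose $b\ge4$. The element $\bar j$ has two eigenlines, with eigenvalues $\pm\zeta\in L$, where $\zeta^2=-1$. They lie in different $\langle\bar c\rangle$-orbits, because $\bar j$ inverts $\bar c$ and so fixes at most one point in each.

Thus $\Lambda$ is transitive exactly when some allowed map $\bar c\mapsto\bar c^\alpha$, $\bar j\mapsto\bar j$ acts on $L=\mathbb F_p[\bar c+\bar c^{-1}]$ so as to send $\zeta$ to $-\zeta$. This never happens for $L=\mathbb F_5$. For $L=\mathbb F_9$ it happens for $\alpha\equiv\pm2\bmod5$, which is allowed exactly when $25\nmid m$. This gives the last four rows. ∎

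**Completion of the proof.** The Sylow subgroups of $F$ are characteristic, so they are AT whenever $G$ is. By (E4) and Lemmas 5.3 and 5.4, it remains to treat the case where the Sylow 2-subgroup $P$ of $F$ is $A(n,\theta)$, $B(n)$ or $P_{512}$, and the others are homocyclic. Then $K=\langle c\rangle$ has odd order and $M=1$.

Suppose $G$ is AT, and let $h$ be the automorphism of $P$ induced by $c$. Some automorphism of $G$ inverts $c$, so $h$ is conjugate to $h^{-1}$ in $\operatorname{Aut}(P)$. For $P_{512}$ the group induced on $V_P$ has odd order, which forces $h=1$.

In the other cases, $\Gamma\mathrm L_1$ is abelian modulo scalars. So $h^2$, and hence $h$, acts on $V_P$ as a scalar. The kernel of $\operatorname{Aut}(P)$ on $V_P$ is a 2-group. By Schur–Zassenhaus, $H_P$ is conjugate to a group of scalar automorphisms. This proves condition 1.

Conversely, assume condition 1. If $P=P_{512}$, then $G$ is a coprime direct product of AT groups. Otherwise every automorphism of $K$ extends to $P\rtimes K$, since the Frobenius map squares scalars and 2 generates $(\mathbb Z/|H_P|)^\times$. So we may use (2). The odd components can be matched by Lemma 5.2(b).

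Put $Z=Z(P)$. Scalar automorphisms commute with $K$, and are transitive on the nonidentity elements of $Z$ and on those of $P/Z$. So we may assume that $|u_P|=4$ and $u'_P\in u_PZ$. Then $k$ fixes a nonzero vector of $V_P$, so it centralizes $P$.

For $B(n)$ and fixed $a\ne0$, the commutator values $aa'^\theta+a^\theta a'$ fill $Z$. So conjugation by a suitable element of $P$ takes $uk$ to $u'k$.

For $A(n,\theta)$, the map $\lambda\mapsto\lambda\lambda^\theta$ is bijective, because $\theta$ has odd order. Hence $P/Z$ and $Z$ are both vector spaces over the field $\mathbb F_2[t]/(\Phi_{|H_P|})$, with $t$ acting as $c$. So some $K$-homomorphism $\delta:P/Z\to Z$ sends $u_PZ$ to $u_P^{-1}u'_P$. The automorphism $x\mapsto x\,\delta(xZ)$ commutes with $K$ and takes $u_P$ to $u'_P$. ∎

## 6. Proofs of Theorem B(b) and Corollary C

**Necessity in Theorem B(b).** The Sylow subgroups of $F$ are homocyclic by Lemma 2.1. Let $P$ be exceptional. Put $s=4$ if $p=5$, and $s=3$ if $p=7$. The group $H_P$ has $(p+1)/2$ cyclic subgroups of order $s$. Each has a generator that is diagonalizable on $P$, with eigenvalues distinct modulo $p$.

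If $P$ is not elementary abelian, it has $p(p+1)$ cyclic subgroups of order $p^2$. Some, but at most $p+1$, are normalized by an element whose image in $H_P$ has order $s$. Since $C_G(P)$ is closed, this contradicts TR.

Suppose next that one of the two conditions on $|K|$ fails. Let $z$ generate a Sylow 2-subgroup of $K$ if $p=5$, or a Sylow 3-subgroup if $p=7$. Then $s^2$ divides $|z|$, and $k=z^s$ centralizes $P$ and $K$. For $1\ne u\in P$, consider the property
$$\text{there is }g\in G\text{ with }\ |g|=|z|,\quad g^s=k,\quad u^g=u^2.$$
Since $u$ and $k$ are fixed powers of $uk$, TR makes this property independent of $u$.

It holds for some $u$ with $g=z$, because 2 has order $s$ modulo $p$. But any such $g$ is conjugate to some $z^\gamma$ with $z^{\gamma s}=z^s$, so $\gamma\equiv1\bmod s$. Thus $g$ acts on $P$ as one of the $(p+1)/2$ conjugates of $\bar z$. Each of these has just one eigenline with eigenvalue 2, while $P$ has $p+1$ lines. This is a contradiction.

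**Sufficiency in Theorem B(b).** We must compare the elements $uk$ and $u'k$ of (2). Let $G_n$ be the set of elements whose image in $K$ has order $n$. It is invariant under $\operatorname{Aut}(G)$. It suffices to match types as $g$ runs over one set $G_n$.

Call $P$ *split* if the elements of order $n$ in $K$ have images $h\in H_P$ with $\Phi_{|h|}$ reducible modulo $p$. This requires either $|P|=25$ and $|h|=4$, or $|P|=49$ and $|h|\in\{3,6\}$. If exceptional subgroups of both orders occur, then $K$ has type II and their kernels agree. So at most one $P$ is split.

Suppose $P$ is split and $u_P\ne u'_P$. By the hypotheses, $P\rtimes K$ appears in Table 2. By Lemmas 5.2–5.4, some automorphism of $G$ normalizes $K$, fixes $k$, and takes $u_P$ to $u'_P$. After applying it, we may assume $u_P=u'_P$.

Now fix $l\in K$ of order $n$. Whenever $u_P\ne u'_P$, the subgroup $P$ is not split and is centralized by $k$. Lemma 5.2(b) therefore gives an automorphism $\beta_l$ of $F$ that commutes with $k$ and $l$ and takes $u$ to $u'$.

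This extends to an automorphism of $F\rtimes\langle k,l\rangle$ fixing $k$ and $l$. So $(uk,fl)$ and $(u'k,\beta_l(f)l)$ have the same type for all $f\in F$. The map $fl\mapsto\beta_l(f)l$ is the required permutation of $G_n$. ∎

**Proof of Corollary C.** A nonsolvable TR group is standard with $K=E\times\langle c\rangle$. The special Sylow subgroups are abelian by Theorem B(a), hence homocyclic, and they are centralized by $c$. The others are centralized by $E$. This gives the stated decomposition, and $B$ is TR because it is closed.

Conversely, $M\rtimes E$ is TR by Theorem B(b), and a coprime direct product of TR groups is TR. The assertion about AT groups follows from Theorem A. ∎

## 7. The nonabelian TR 2-groups

A permutation $\sigma$ of $\mathbb F_2^n$, with $n\geq3$ and $\sigma(0)=0$, is a *quadratic APN permutation* if $\sigma(a+a')+\sigma(a)+\sigma(a')$ is bilinear and is nonzero whenever $a,a'$ are independent. These permutations have not been classified; see [BL] for sporadic examples.

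Choose a bilinear map $\beta$ with $\beta(a,a)=\sigma(a)$. Let $G_\sigma$ be $\mathbb F_2^n\times\mathbb F_2^n$ with multiplication
$$(a,b)(a',b')=(a+a',\,b+b'+\beta(a,a')).$$

**Proposition 7.1.** *The group $G_\sigma$ is TR, and it determines $\sigma$ up to composition with invertible linear maps.*

*Proof.* We have $(a,b)^2=(0,\sigma(a))$. So the central subgroup $Z=0\times\mathbb F_2^n$ consists exactly of the elements with square 1, and squaring $G_\sigma/Z\to Z$ recovers $\sigma$.

If $x$ is an involution, the type of $(x,y)$ depends only on $|y|$ and on whether $x\in\langle y\rangle$. Each involution has $2^n$ square roots, so the counts do not depend on $x$.

Let $|x|=4$. The types of $(x,y)$ with $y\in\langle x\rangle Z\cong C_4\times C_2^{n-1}$ are distributed independently of $x$. For any other $y$, the elements $x^2,y^2,(xy)^2$ are distinct involutions, and their product is nontrivial by the APN condition. So they are independent. Hence $\langle x,y\rangle$ is the universal group, of order 32, on two generators in which all squares are central of order at most 2. All these pairs therefore have the same type. ∎

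Whether a nonabelian TR $p$-group exists for some odd prime $p$ is not settled here. By Proposition 4.1, it would need at least $p+2$ generators.

## References

* [At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.
* [BG] A. Bors and S. P. Glasby, *Finite 2-groups with exactly three automorphism orbits*, arXiv:2011.13016.
* [BL] C. Beierle and G. Leander, *New instances of quadratic APN functions*, arXiv:2009.07204.
* [Br] S. Brenner, *Tuple regularity and k-ultrahomogeneity for finite groups*, arXiv:2307.08298.
* [CF] G. Cherlin and U. Felgner, *Homogeneous finite groups*, J. London Math. Soc. 62 (2000), 784–794.
* [Fl] H. Flanders, *On spaces of linear transformations with bounded rank*, J. London Math. Soc. 37 (1962), 10–16.
* [GK] R. M. Guralnick and W. M. Kantor, *Probabilistic generation of finite simple groups*, J. Algebra 234 (2000), 743–792.
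* [Li] C. H. Li, *A complete classification of finite homogeneous groups*, Bull. Austral. Math. Soc. 60 (1999), 331–334.
* [LZ] C. H. Li and Y. Z. Zhu, *A proof of Gross' conjecture on 2-automorphic 2-groups*, arXiv:2312.16416.
* [Sh] E. E. Shult, *On finite automorphic algebras*, Illinois J. Math. 13 (1969), 625–653.
* [Zh] J. Zhang, *On finite groups all of whose elements of the same order are conjugate in their automorphism groups*, J. Algebra 153 (1992), 22–36.
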